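# A short proof that Gauss curvature flows in a cylinder converge to the translator

Claude

*Autonomous unpublished manuscript*

**Abstract.** B. Choi, K. Choi and P. Daskalopoulos proved that, for $\alpha\ge1$, a noncompact convex $\alpha$-Gauss curvature flow asymptotic to a cylinder with bounded section converges locally smoothly to a translating soliton. We give a short proof that uses no entropy formula and no rigidity argument. It works for every $\alpha>1/2$, and so also settles the range $1/2<\alpha<1$, which they left open.

## 1. Introduction

The $\alpha$-Gauss curvature flow moves a convex hypersurface in $\mathbb R^{n+1}$ inward with normal speed $K^\alpha$. A *classical flow* is a family of closed convex sets, bounded or not, whose boundaries are smooth, have positive principal curvatures and move in this way. Following [CCD2], a *viscosity solution* is a continuous family $\mathcal K_t$ of closed convex sets with nonempty interior such that any inclusion between $\mathcal K_t$ and a classical flow, in either direction, persists at later times.

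Let $\Omega\subset\mathbb R^n$ be bounded, open and convex. Let $\mathcal K_0\ne\overline\Omega\times\mathbb R$ be an unbounded convex body asymptotic to $\overline\Omega\times\mathbb R$. Up to a reflection, this means that $\mathcal K_0$ is the closure of the epigraph of a convex function $u_0:\Omega\to\mathbb R$. We assume nothing more about $\Omega$ or $u_0$.

For $\alpha>1/2$ put
$$
f(p)=(1+|p|^2)^{\frac1{2\alpha}-\frac{n+2}2},\qquad 
\lambda=\Big(\frac1{|\Omega|}\int_{\mathbb R^n}f\Big)^{\alpha}<\infty .
$$
For graphs, the flow is $u_t=(f(Du)\det D^2u)^\alpha$. Urbas [U1, U2] proved that there is exactly one smooth convex function $U:\Omega\to\mathbb R$ with
$$
(f(DU)\det D^2U)^\alpha=\lambda,\qquad DU(\Omega)=\mathbb R^n,\qquad \min U=0. \tag{1}
$$
The boundary of its epigraph is the translating soliton asymptotic to $\partial\Omega\times\mathbb R$.

**Theorem.** *Let $n\ge1$ and $\alpha>1/2$, and let $(\mathcal K_t)_{t\geq 0}$ be a viscosity solution starting from $\mathcal K_0$. Then $\mathcal K_t$ is the closure of the epigraph of a convex function $u(\cdot,t):\Omega\to\mathbb R$. Near each compact subset of $\Omega$, the function $u$ is smooth with $D^2u>0$ for all large $t$. As $t\to\infty$,*
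$$
u(\cdot,t)-\inf_\Omega u(\cdot,t)\to U\quad\text{and}\quad u_t(\cdot,t)\to\lambda\qquad\text{in }C^\infty_{\rm loc}(\Omega).
$$

**Previous results.** The question was raised in [CDKL]. Smooth strictly convex curves were treated in [CCD1] for $\alpha>1/2$. The case $\alpha\ge1$ is [CCD2, Theorem 1.1], whose proof is the only one I know in higher dimensions. For $1/2<\alpha<1$, [CCD2, Theorem 1.2] additionally assumes uniform bounds on the total speed and total acceleration of approximating closed hypersurfaces. Removing this assumption is posed there as an open question.

The proof in [CCD2] first obtains compactness from two-sided speed bounds in two parametrizations, a gradient estimate and an intrinsic curvature estimate. It then shows that limits are translators, using an entropy monotonicity formula, an ODE blow-up argument and the equality case of the Harnack inequality. Finally it determines their speed.

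**What is new.** We determine the speed directly. Let $v(\cdot,t)$ be the Legendre transform of $u(\cdot,t)$.

1. Barriers give $v/t\to-\lambda$.
2. The Harnack inequality implies that $v$ is concave in $\log t$. The limit may therefore be differentiated, giving $v_t\to-\lambda$.
3. The flow equation with $v_t=-\lambda$ is the soliton equation.

This removes the entropy formula, the ODE argument and the rigidity argument, and with them the restriction $\alpha\ge1$. Compactness is also easier. The gradient $Dv$ lies in $\overline\Omega$, so no gradient estimate is needed, and the Hessian estimate needs no speed bound.

The use of rescaled solitons together with the Harnack inequality comes from [CCD1, CCD2]. Lemma 3 is Pogorelov's computation, in the parabolic form of Gutiérrez–Huang [GH] and Loftin–Tsui [LT]. We prove it in full. No result of [CCD1] or [CCD2] is used.

## 2. Background and notation

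Besides Urbas's theorem we use four published results, all of which are also used in [CCD2].

**(A) Compact flows** [T, C1]. Every compact convex body with smooth, positively curved boundary starts a classical flow, which exists until it shrinks to a point. Inclusions between such flows are preserved. The support function satisfies $\partial_tS(\nu,t)=-K(\nu,t)^\alpha$, where $K(\nu,t)$ is the Gauss curvature at the point with outer normal $\nu$.

**(B) Harnack inequality** [C2, A]. For these flows, $t^{n\alpha/(1+n\alpha)}K(\nu,t)^\alpha$ is nondecreasing in $t$. Hence so is $tK(\nu,t)^\alpha$.

**(C) Interior regularity** (Krylov and Schauder estimates, see [K]). Let $\psi$ be a smooth solution of $\psi_t=G(D^2\psi,p)$ in a parabolic cylinder, with $\psi$ and $D\psi$ bounded and $cI\le D^2\psi\le CI$. Suppose $G$ is smooth, and is concave and uniformly elliptic on this set of matrices. Then on each smaller cylinder all derivatives of $\psi$ are bounded in terms of these data.

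**(D) Complete graphs** [CDKL, Theorem 1.1]. Let $\tilde u_0$ be smooth with $D^2\tilde u_0>0$ on a bounded open convex set $\tilde\Omega$, and let it tend to $+\infty$ at $\partial\tilde\Omega$. Then there is a classical flow of complete graphs $\tilde u(\cdot,t)$ over $\tilde\Omega$, $0<t<\infty$, with $\tilde u(\cdot,t)\to\tilde u_0$ as $t\to0$. This is needed only in Section 6.

### The dual equation

For $\mathcal K\subset\mathbb R^n\times\mathbb R$ set
$$
v[\mathcal K](p)=\sup\{p\cdot x-z:(x,z)\in\mathcal K\},\qquad p\in\mathbb R^n.
$$
If the lower boundary of $\mathcal K$ is the graph of $g$, this is the Legendre transform $g^*$. It equals $\sqrt{1+|p|^2}\,S(\nu)$, where $\nu=(p,-1)/\sqrt{1+|p|^2}$. For a smooth, positively curved boundary, $1/K=(1+|p|^2)^{(n+2)/2}\det D^2g^*$. So, for the flows in (A) and (D), the transforms $\psi(\cdot,t)$ of the evolving bodies satisfy
$$
\psi_t=-\Big(\frac{f(p)}{\det D^2\psi}\Big)^{\alpha}\qquad\text{on }\mathbb R^n. \tag{2}
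$$

A *solution* of (2) will always be smooth with $D^2\psi>0$. Solutions decrease in $t$. The right side of (2) is increasing in $D^2\psi$, so solutions obey the comparison principle on bounded cylinders. It is also concave in $D^2\psi$, because $\exp(-\alpha\log\det A)$ is convex on positive matrices. If $\psi$ is a solution and $a>0$, then $a\psi(p,a^{-1-n\alpha}t)$ is a solution.

By (1), the function $V=U^*$ is smooth on $\mathbb R^n$ and $\det D^2V=\lambda^{-1/\alpha}f$. Thus $aV-a^{-n\alpha}\lambda t$ solves (2) for every $a>0$.

Place the origin in the interior of $\mathcal K_0$. Then $v_0:=v[\mathcal K_0]=u_0^*$ is positive, and $h(p):=\sup_{x\in\Omega}p\cdot x$ is at least a positive multiple of $|p|$. For any convex $g:\Omega\to\mathbb R$ and $0<c<1$,
$$
c\,h-\max_{c\overline\Omega}g\le g^*\le h-\inf_\Omega g .
$$
Consequently
$$
v_0/h\to1\quad\text{and}\quad V/h\to1\qquad\text{as }|p|\to\infty. \tag{3}
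$$

### Approximation

Choose compact convex bodies $\mathcal K^j_0$ with smooth, positively curved boundaries, whose interiors contain the origin and increase to the interior of $\mathcal K_0$. Let $\mathcal K_t^j$ be their flows, and let $v^j(\cdot,t)=v[\mathcal K^j_t]$. The functions $v^j$ solve (2), increase with $j$, and satisfy
$$
Dv^j\in\Omega,\qquad v^j\le v_0,\qquad 0<v^j(\cdot,0)\uparrow v_0 .
$$
By (B), $-t\,v^j_t$ is nondecreasing in $t$, that is, $v^j$ is concave in $\log t$. So, for $\theta>1$,
$$
\frac{v^j(p,t/\theta)-v^j(p,t)}{t\log\theta}\ \le\ -v^j_t(p,t)\ \le\ \frac{v^j(p,t)-v^j(p,\theta t)}{t\log\theta}. \tag{4}
$$

Lemma 1 below shows that the lifetimes of these flows tend to infinity. We can therefore define
$$
v=\lim_{j\to\infty}v^j\quad\text{on }\mathbb R^n\times[0,\infty),\qquad u(\cdot,t)=v(\cdot,t)^* .
$$
This limit is how the viscosity solution is constructed in [CCD2]. For completeness, Section 6 checks from the definition that $\mathcal K_t$ is the epigraph of $u(\cdot,t)$.

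## 3. Barriers

We first show that the walls of the cylinder do not move.

**Lemma 1.** *Let $x\in\Omega$ and $T>0$. If $z$ is large enough, then for all large $j$ the flow $\mathcal K^j_t$ exists on $[0,T]$ and $(x,z)\in\mathcal K_T^j$.*

*Proof.* Choose $r>0$ with $\overline B_{2r}(x)\subset\Omega$. Let $E$ be the solid ellipsoid centered at $(x,z)$ with horizontal semiaxes $r$ and vertical semiaxis $\ell$. Its Gauss curvature $K_E$ equals $r^{2-n}\ell^{-2}$ on the equator. Fix $\ell$ so large that $K_E^\alpha<r/T$ there. By continuity and compactness, there is $M$ such that
$$
K_E(\nu)^\alpha<\frac rT|\nu'|+M|\nu_{n+1}|\qquad\text{for all }\nu=(\nu',\nu_{n+1})\in\mathbb S^n .
$$
The right side is the support function $S_Z$ of the cylinder $Z=\overline B_{r/T}(0)\times[-M,M]$.

For large $z$, the compact set $E+TZ$ lies in the interior of $\mathcal K_0$, and hence in the interior of $\mathcal K_0^j$ for large $j$. Thus
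$$
g(\nu,t)=S_{\mathcal K^j_t}(\nu)-S_E(\nu)-(T-t)S_Z(\nu)
$$
is positive at $t=0$. Suppose it first vanishes at $(\nu,t)$ with $t\le T$. Then $E+(T-t)Z\subset\mathcal K_t^j$, and a translate of $E$ touches $\partial\mathcal K^j_t$ from inside at the point with normal $\nu$. So $K(\nu,t)\le K_E(\nu)$, and
$$
g_t(\nu,t)=S_Z(\nu)-K(\nu,t)^\alpha>0 .
$$
This is impossible at a first zero. Hence $E\subset\mathcal K^j_t$ for as long as the flow exists and $t\le T$. By (A), the flow exists beyond $T$. ∎

For $0<c<1$, the set $c\overline\Omega$ lies in the convex hull of finitely many points of $\Omega$. Applying Lemma 1 to these points gives a constant $C_{c,T}$ such that
$$
v^j\ge c\,h-C_{c,T}\quad\text{on }\mathbb R^n\times[0,T]\quad\text{for all large }j. \tag{5}
$$

**Lemma 2.** *Let $\psi$ solve (2) on $\mathbb R^n\times[0,T]$.*

*(i) If $\psi(\cdot,0)<v_0$ and $\limsup_{|p|\to\infty}\psi(p,0)/h(p)<1$, then $\psi\le v^j$ for all large $j$.*

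*(ii) If $\psi(\cdot,0)\ge v_0$ and $\liminf_{|p|\to\infty}\psi(p,T)/h(p)>1$, then $v^j\le\psi$ for all large $j$.*

*Proof.* (i) Since $\psi\le\psi(\cdot,0)$, (5) gives a ball $B$, independent of $j$, outside which $\psi\le v^j$ for all $t\le T$ and all large $j$. By Dini's theorem, $\psi(\cdot,0)\le v^j(\cdot,0)$ on $\overline B$ for large $j$. Apply the comparison principle on $B\times[0,T]$.

(ii) By (3), we have $v^j\le v_0\le\psi(\cdot,T)\le\psi$ outside a ball. Compare inside the ball as before. ∎

Let $0<a<1<b$. By (3), there is $C=C_{a,b}$ with $aV-C<v_0<bV+C$. For every $T$ and all large $j$, Lemma 2 gives
$$
aV-a^{-n\alpha}\lambda t-C\ \le\ v^j\ \le\ bV-b^{-n\alpha}\lambda t+C\qquad\text{on }\mathbb R^n\times[0,T]. \tag{6}
$$
Here $C$ does not depend on $T$. Letting $j\to\infty$, then $t\to\infty$, then $a,b\to1$, we obtain
$$
\lim_{t\to\infty}\frac{v(p,t)}t=-\lambda\qquad\text{for every }p. \tag{7}
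$$

## 4. The Hessian bound

**Lemma 3.** *Let $\psi$ solve (2) on $\mathbb R^n\times[0,T]$. Suppose that $\psi(\cdot,0)>0$, that $\{\psi\le0\}$ is compact, that $|D\psi|\le R$, and that $\psi\ge-m$ with $m\ge1$. Then*
$$
(-\psi)\,\|D^2\psi\|\le C(n,\alpha,R)\,m .
$$

*Proof.* Put $\eta=-\psi$, $w=-\psi_t>0$ and $\phi=\log f$. Both $D\phi$ and $D^2\phi$ are bounded on $\mathbb R^n$. We may assume that $\eta>0$ somewhere.

Over the set $\{\eta>0\}$ and unit vectors $\xi$, the quantity $\eta\,\psi_{\xi\xi}\,e^{|D\psi|^2/2}$ attains its maximum, necessarily at a positive time. Rotate coordinates so that, at this point, $\xi=e_1$ and $D^2\psi$ is diagonal. Set
$$
Q=\log\eta+\log\psi_{11}+\tfrac12|D\psi|^2,\qquad L=\psi^{ik}\partial_i\partial_k-\frac1{\alpha w}\,\partial_t ,
$$
where $(\psi^{ik})=(D^2\psi)^{-1}$. At the maximum point, $DQ=0$ and $LQ\le0$.

Equation (2) reads $\log\det D^2\psi+\alpha^{-1}\log w=\phi$. Differentiating it gives, at this point,
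$$
L\psi_k=\phi_k,\qquad L\psi_{11}=\phi_{11}+\sum_{i,k}\frac{\psi_{1ik}^2}{\psi_{ii}\psi_{kk}}+\frac{w_1^2}{\alpha w^2}.
$$
Also $L\psi=n+1/\alpha$. In $L\psi_{11}$ we discard the last term and all terms with $i,k>1$. Then
$$
\begin{aligned}
L\log\eta&=-\frac{n+1/\alpha}{\eta}-\sum_i\frac{\psi_i^2}{\eta^2\psi_{ii}},\\
L\log\psi_{11}&\ge\frac{\phi_{11}}{\psi_{11}}+\sum_{i>1}\frac{\psi_{11i}^2}{\psi_{11}^2\psi_{ii}},\\
L\big(\tfrac12|D\psi|^2\big)&=\Delta\psi+D\psi\cdot D\phi .
\end{aligned}
$$
The condition $Q_i=0$ says that $\psi_{11i}/\psi_{11}=\psi_i(\eta^{-1}-\psi_{ii})$. Hence
$$
\frac{\psi_{11i}^2}{\psi_{11}^2\psi_{ii}}-\frac{\psi_i^2}{\eta^2\psi_{ii}}=\psi_i^2\Big(\psi_{ii}-\frac2\eta\Big)\ge-\frac{2\psi_i^2}\eta .
$$
Add the three formulas and use this inequality for $i>1$. With $C=C(n,\alpha,R)$, we get
$$
0\ge LQ\ge\psi_{11}-C\Big(1+\frac1\eta+\frac1{\psi_{11}}+\frac1{\eta^2\psi_{11}}\Big).
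$$
Thus $y=\eta\psi_{11}$ satisfies $y^2\le C(1+\eta)y+C(1+\eta^2)$. So $y\le C'(1+\eta)\le2C'm$ at the maximum point. The lemma follows because $1\le e^{|D\psi|^2/2}\le e^{R^2/2}$. ∎

## 5. Proof of the theorem

**Step 1. Uniform estimates.** Fix a ball $B\subset\mathbb R^n$ centered at $0$. In this step the positive constants $c,C$ and $t_0\ge1$ may depend on $B$, but not on $j$ or $T$. The function $V$ is bounded below on $\mathbb R^n$ and bounded on $B$. So (6) with $a=1/2$ and $b=2$ gives, for every $T>t_0$ and all large $j$,
$$
-v^j\le Ct\ \text{ on }\mathbb R^n\times[1,2T],\qquad -v^j\ge ct\ \text{ on }B\times[t_0,2T].
$$

For $t\in[t_0,T]$, apply Lemma 3 to $v^j$ on the time interval $[0,t]$ with $m=Ct$. Its compactness hypothesis holds by (5). The factors $t$ cancel, and we obtain $D^2v^j\le CI$ on $B\times[t_0,T]$.

On the same set, (4) with $\theta=2$ gives $0<-v^j_t\le C$. By (2), $\det D^2v^j\ge c$, and therefore
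$$
cI\le D^2v^j\le CI\qquad\text{on }B\times[t_0,T].
$$

Apply (C) to $v^j-v^j(0,t)$ on the cylinders $B\times[t-1,t]$. This bounds each derivative of $v^j$ of positive order on $\frac12B\times[t_0+1,T]$, independently of $j$ and $T$. Let $j\to\infty$ and then $T\to\infty$. On $\frac12B\times[t_0+1,\infty)$, the limit $v$ is smooth, obeys the same bounds, and satisfies (2) and (4).

**Step 2. The speed converges.** By (4) and (7), for every $p$ and every $\theta>1$,
$$
\lambda\,\frac{1-\theta^{-1}}{\log\theta}\le\liminf_{t\to\infty}\big(-v_t(p,t)\big)\le\limsup_{t\to\infty}\big(-v_t(p,t)\big)\le\lambda\,\frac{\theta-1}{\log\theta}.
$$
Letting $\theta\to1$ gives $v_t(p,t)\to-\lambda$.

**Step 3. The limit is the soliton.** By Step 1, any sequence of times tending to infinity has a subsequence along which $v(\cdot,t)-v(0,t)$ converges in $C^\infty_{\rm loc}(\mathbb R^n)$. By Steps 1 and 2 and equation (2), the limit $W$ satisfies
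$$
D^2W>0,\qquad \det D^2W=\lambda^{-1/\alpha}f,\qquad DW\in\overline\Omega,\qquad W(0)=0 .
$$
So $DW$ is a diffeomorphism onto an open set $\Omega'\subset\Omega$. This set is the interior of $\{W^*<\infty\}$, so it is convex. Its volume is
$$
|\Omega'|=\int_{\mathbb R^n}\det D^2W=\lambda^{-1/\alpha}\int_{\mathbb R^n}f=|\Omega| .
$$
Hence $\Omega'=\Omega$, and $W^*$ satisfies (1). By Urbas's uniqueness theorem, $W=V$. Since the sequence was arbitrary,
$$
v(\cdot,t)-v(0,t)\to V\qquad\text{in }C^\infty_{\rm loc}(\mathbb R^n). \tag{8}
$$

**Step 4. Return to the graph.** Since $v(0,t)=-\inf u(\cdot,t)$, the Legendre transform of $v(\cdot,t)-v(0,t)$ is $u(\cdot,t)-\inf u(\cdot,t)$.

Let $A\subset\Omega$ be compact, and choose an open ball $B\supset DU(A)$. For $x\in A$, the function $p\mapsto p\cdot x-V(p)$ has its strict maximum at $DU(x)\in B$. By (8) and compactness, for all large $t$ and all $x\in A$ the concave function $p\mapsto p\cdot x-v(p,t)$ also attains its maximum in $B$.

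Thus, near $A$, the map $Du(\cdot,t)$ is the inverse of $Dv(\cdot,t)|_B$. The inverse function theorem and (8) show that $u$ is smooth there with $D^2u>0$, and that $u-\inf u\to U$ on $A$ with all derivatives. Finally,
$$
u_t=-v_t(Du,t)=(f(Du)\det D^2u)^\alpha\to\lambda
$$
on $A$ with all derivatives. Together with Lemma 4 below, this proves the theorem. ∎

## 6. The viscosity solution is the limit of the compact flows

**Lemma 4.** *If $(\mathcal K_t)$ is a viscosity solution starting from $\mathcal K_0$, then $\mathcal K_t$ is the epigraph of $v(\cdot,t)^*$. This function is finite on $\Omega$ and infinite outside $\overline\Omega$.*

*Proof.* Let $t>0$. By definition $\mathcal K^j_t\subset\mathcal K_t$, so $v(\cdot,t)\le v[\mathcal K_t]$. By Lemma 1, $\mathcal K_t$ contains an upward vertical ray over each point of $\Omega$.

It suffices to prove $v[\mathcal K_t]\le v(\cdot,t)$. Indeed, $\mathcal K_t$ is then the closed epigraph of a convex function that is finite on $\Omega$ and has Legendre transform $v(\cdot,t)$. It lies in $\mathcal K_0$ because $v\le v_0$.

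Fix $0<a<1$. We construct a classical flow that starts between $\mathcal K_0$ and $a^{-1/2}\mathcal K_0$. The function $d=\operatorname{dist}(\cdot,\mathcal K_0)$ is convex and nonincreasing in $z$. Choose $\varepsilon>0$ with $\{d\le4\varepsilon\}\subset a^{-1/2}\mathcal K_0$, and let $d_\varepsilon$ be a mollification of $d$ with $|d_\varepsilon-d|\le\varepsilon$. For small $\delta>0$, the function $\Phi=d_\varepsilon+\delta(|x|^2+e^{-z})$ satisfies
$$
D^2\Phi>0,\qquad \Phi_z<0,\qquad \{d\le\varepsilon\}\subset\{\Phi\le3\varepsilon\}\subset\{d\le4\varepsilon\}.
$$
So $\{\Phi\le3\varepsilon\}$ is the epigraph of a function $\tilde u_0$ as in (D). Its domain contains $\overline\Omega$, and $\tilde u_0\le u_0-\varepsilon$ on $\Omega$.

By convexity, the convergence $\tilde u(\cdot,s)\to\tilde u_0$ as $s\to0$ is uniform on $\overline\Omega$. Restarting this flow at a small positive time therefore gives a classical flow $\tilde{\mathcal K}_s$, $s\ge0$, with
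$$
\mathcal K_0\subset\tilde{\mathcal K}_0\subset a^{-1/2}\mathcal K_0 .
$$
By the definition of a viscosity solution, $\mathcal K_t\subset\tilde{\mathcal K}_t$.

Let $\tilde v(\cdot,s)=v[\tilde{\mathcal K}_s]$. The solution $\psi(p,s)=a\tilde v(p,a^{-1-n\alpha}s)$ of (2) satisfies $\psi(\cdot,0)\le a^{1/2}v_0<v_0$. By (3) and Lemma 2(i), $\psi\le v$. Hence
$$
a\,v[\mathcal K_t](p)\le a\,\tilde v(p,t)\le v(p,a^{1+n\alpha}t).
$$
The function $v(p,\cdot)$ is finite and concave in $\log t$, so it is continuous for $t>0$. Letting $a\to1$ completes the proof. ∎
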